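\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\Hom{\operatorname{Hom}}
\def\Span{\operatorname{Span}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\fa{\mathfrak a}
\def\fc{\mathfrak c}
\def\fd{\mathfrak d}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\q{\mathfrak q}
\def\fr{\mathfrak r}
\def\z{\mathfrak z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cP{\mathcal P}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\<{\langle}
\def\>{\rangle}
\def\al{\alpha}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Totally Geodesic Submanifolds of Solvable and Nilpotent Lie Groups}
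\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every homogeneous Riemannian manifold of a linear Lie group embeds, equivariantly and totally geodesically, in a simply connected solvable Lie group with a left-invariant metric. We also determine which homogeneous manifolds embed in this way, together with their connected isometry groups, in nilpotent Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold of a Riemannian manifold is \emph{totally geodesic} if its geodesics are geodesics of the ambient space. For a subgroup of a Lie group with a left-invariant metric, this is a condition on the Lie algebra. Kerr and Payne \cite{KP}, and Cairns, Hini\'c Gali\'c and Nikolayevsky \cite{CHGN1,CHGN2}, used that condition to bound the dimension of totally geodesic subgroups of filiform nilpotent groups. Behind such results lies a more basic question: which Riemannian manifolds are totally geodesic submanifolds of nilpotent, or solvable, Lie groups?

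A complete totally geodesic submanifold of a homogeneous space is homogeneous \cite[Chapter~VII, \S8]{KN}. In the classes of groups that have been studied, much more is true. Eberlein \cite{Eb} showed that in a nonsingular two-step nilpotent group, a totally geodesic submanifold of dimension greater than that of the centre is an open part of a coset of a subgroup. In a Damek--Ricci space, the totally geodesic submanifolds are smaller spaces of the same kind or rank one symmetric spaces \cite{KNP}. Naitoh and Sakane \cite{NS} proved that simply connected two-step nilpotent groups have no closed geodesics. On the other hand, Wheeler \cite{Wh} recently found a closed geodesic in a simply connected four-step nilpotent group, answering a question of B\"ohm and Lafuente \cite{BL}. We show that, in general, solvable groups contain almost all of homogeneous geometry.

\begin{Definition}
A \emph{solvmanifold} (respectively, \emph{nilmanifold}) is a simply connected solvable (respectively, nilpotent) Lie group with a left-invariant Riemannian metric. A \emph{homogeneous space} is a quotient $M=G/H$ of a connected Lie group by a compact subgroup, with a $G$-invariant Riemannian metric. It is a \emph{totally geodesic orbit} in a Riemannian manifold $\hat M$ if $G$ acts on $\hat M$ by isometries and there is an equivariant isometric embedding $M\to\hat M$ with closed, totally geodesic image.
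\end{Definition}

Recall that $G$ is \emph{linear} if it has a faithful finite-dimensional representation.

\begin{theorem}\label{T:solv}
Let $M=G/H$ be a homogeneous space.
\begin{enumerate}[\rm (a)]
\item If $G$ is linear, then $M$ is a totally geodesic orbit in a solvmanifold.
\item Conversely, suppose that $G$ acts effectively and that its Levi subgroups have finite centre. If $M$ is a totally geodesic orbit in a solvmanifold, then $G$ is linear.
\end{enumerate}
\end{theorem}

There is no condition on the invariant metric. For example, $\SL_n(\R)$ with any left-invariant metric is a totally geodesic submanifold of a solvmanifold. By Ado's theorem, the same holds locally for every left-invariant metric on every Lie group. For nilpotent groups we prove:

\begin{theorem}\label{T:nil}
Let $M=G/H$ be a homogeneous space, where $G$ is the identity component of the isometry group of $M$. The following conditions are equivalent:
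\begin{enumerate}[\rm (a)]
\item $M$ is a totally geodesic orbit in a nilmanifold.
\item $G$ is a covering group of a semidirect product $N\rtimes K$, where $N$ is simply connected and nilpotent, and $K$ is compact and connected.
\end{enumerate}
The implication {\rm (b)}$\Rightarrow${\rm (a)} holds for every homogeneous space $G/H$.
\end{theorem}

For homogeneous spaces of algebraic groups, this gives a criterion that makes no reference to equivariance.

\begin{theorem}\label{T:growth}
Every complete connected totally geodesic submanifold of a nilmanifold has polynomial volume growth. If $G$ is the identity component of a real linear algebraic group, then a homogeneous space $G/H$ is isometric to a totally geodesic submanifold of a nilmanifold if and only if it has polynomial volume growth.
\end{theorem}

The existence statements all come from one construction.

\begin{theorem}\label{T:main}
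Let $M=G/H$ be a homogeneous space with $G\subset\GL_n(\R)$, and let $C$ be a compact subgroup of $G$ containing $H$. There is a simply connected nilpotent Lie group $L$ of step at most three, on which $G$ acts by automorphisms, and an invariant metric on $(L\rtimes G)/C$ for which $M$ is a totally geodesic orbit. A subgroup of $G$ that is triangular, or unipotent, on $\R^n$ has the same property on the Lie algebra of $L$.
\end{theorem}

The number three is optimal: when $G=C$ the ambient space is $L$ itself, and a compact $M$ of positive dimension contains closed geodesics, which \cite{NS} excludes in step two.

Theorem~\ref{T:solv} can be compared with Moore's equivariant isometric embeddings of compact homogeneous spaces in Euclidean space \cite{Mo}, and with Jablonski's isometric embeddings of Einstein solvmanifolds in symmetric spaces \cite{Ja}. In those results the second fundamental form need not vanish. The work closest to ours is \cite{Wh}, where the closed geodesic is an orbit of a circle of automorphisms. As there, we fix the orbit first, so that the equations become linear in the ambient inner product and the difficulty is to solve them with a positive definite one. Remark~\ref{R:open} describes what we leave open.

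Section~\ref{S:back} collects the results on Lie groups that we quote. In Section~\ref{S:prel} we reduce Theorem~\ref{T:main} to a problem about positive kernels on $C/H$, which is solved in Section~\ref{S:three}. Theorem~\ref{T:solv} is deduced in Section~\ref{S:solv}, and Theorems~\ref{T:nil} and~\ref{T:growth} in Section~\ref{S:nil}.

\section{Background}\label{S:back}

We use freely the facts that the maximal compact subgroups of a connected Lie group $G$ are connected and conjugate, that $G$ retracts onto each of them, and that every compact subgroup lies in one. Also, if $\fr$ is the radical of the Lie algebra $\g$, then $[\g,\fr]$ acts nilpotently in every finite-dimensional representation.

\begin{theorem}\label{T:linear}
Let $G$ be a connected Lie group.
\begin{enumerate}[\rm (a)]
\item If $G$ is linear and $C$ is a maximal compact subgroup, then $G$ has a closed simply connected solvable subgroup that acts simply transitively on $G/C$.
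\item Let $\mathfrak t$ be the Lie algebra of a maximal torus of the radical of $G$. If $\mathfrak t\cap[\g,\fr]=0$ and a Levi subgroup of $G$ is linear, then $G$ is linear.
\end{enumerate}
\end{theorem}

For (a), write $G$ as the semidirect product of a simply connected solvable normal subgroup and a linear reductive group with compact centre \cite[Chapter~XVIII, \S4]{Ho}, and apply the Iwasawa decomposition to the latter. Part (b) is a form of Malcev's criterion; see \cite{Na}.

\begin{theorem}[\textbf{\cite{Wi}}]\label{T:Wi}
The isometry group of a nilmanifold $\hat N$ is the semidirect product of $\hat N$ and the compact group of its isometric automorphisms.
\end{theorem}

In particular, this isometry group is a real linear algebraic group with unipotent radical $\hat N$.

\begin{theorem}[\textbf{\cite{Gu,Je}}]\label{T:GJ}
A connected Lie group has polynomial growth if and only if all the eigenvalues of $\ad(Y)$ are purely imaginary, for every $Y\in\g$.
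\end{theorem}

Since $H$ is compact, a homogeneous space $G/H$ has polynomial volume growth if and only if $G$ has polynomial growth.

\section{Preliminaries}\label{S:prel}

In this section and the next, $G,H,C,M$ are as in Theorem~\ref{T:main}. Let $o$ be the base point of $M$ and let $F=C\cdot o$. Choose an $\Ad(H)$-invariant complement $\m$ to $\h$ in $\g$ such that $\fc=\h\oplus\q$, where $\q=\fc\cap\m$. We write $Y\cdot x$ for the value at $x$ of the Killing field of $Y\in\g$, and we identify $\m$ with $T_oM$.

Call a $G$-module \emph{admissible} if it is a subquotient of a finite direct sum of tensor products of copies of $\R^n$ and its dual. For instance, $\g$ is admissible. Consider the algebra of functions on $G$ generated by the matrix entries of $g$ and $g^{-1}$, and let $\cP$ be its subalgebra of right $H$-invariant elements, regarded as functions on $M$. By Hilbert's theorem on invariants, $\cP$ is finitely generated. By Weierstrass approximation and averaging over $H$, it separates the points of $M$ and its differentials span each cotangent space. The algebra $\cP$ is a union of admissible modules, and every equivariant map from $M$ to an admissible module has its components in $\cP$.

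Choose a finite-dimensional invariant subspace of $\cP$ that contains $1$ and generates $\cP$. Let $V_0$ be its dual and let $\xi_0\in V_0$ be evaluation at $o$. Give $V_0$ a $C$-invariant inner product with $\|\xi_0\|^2=\frac12$, and let $\xi_0^\flat=\<\xi_0,\cdot\>$. The module $V=V_0\oplus V_0^*$ carries the induced $C$-invariant inner product $\<\cdot,\cdot\>$, and also the $G$-invariant symmetric form $(\xi+\lambda,\xi'+\lambda')=\lambda(\xi')+\lambda'(\xi)$. The map
\[
\al:M\to V,\qquad \al(g\cdot o)=g(\xi_0+\xi_0^\flat),
\]
is an equivariant injective immersion. Let $\cP_k$ be the span of the products of $k$ components of $\al$. As $1\in\cP_1$, these spaces increase, and their union is $\cP$. Put
\[
t(x,y)=(\al(x),\al(y)),\qquad s(x,y)=\<\al(x),\al(y)\>.
\]
The function $t$ is symmetric and $G$-invariant, while $s$ is only $C$-invariant. We have
\begin{equation}\label{E:ts}
t(x,x)=1\ \text{ for all } x\in M,\qquad t(x,y)=s(x,y)\ \text{ for } x\in F,\ y\in M.
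\end{equation}

We need two equivariant maps $\eta,\beta:M\to\Hom(V,\g)$. Let $\eta(o):V\to\m$ be an $H$-equivariant left inverse of $d\al:\m\to V$, and let $\beta(o):V\to\m$ be the adjoint of $d\al$. Then for $v\in T_xM$ and $\xi\in V$,
\begin{align}
\big(\eta(x)\,d\al(v)\big)\cdot x&=v &&\text{for } x\in M,\label{E:eta}\\
\<v,(\beta(x)\xi)\cdot x\>&=\<d\al(v),\xi\> &&\text{for } x\in F.\label{E:beta}
\end{align}

By a \emph{form along $F$} we mean a section of $T^*M|_F$; it is defined on all vectors of $M$ at points of $F$. Let $\Omega_k$ be the space of forms along $F$ spanned by $\cP_k\,d\cP_1$, and let $\Omega=\bigcup_k\Omega_k$. By \eqref{E:eta}, $\Omega$ contains the \emph{Killing forms} $v\mapsto\<v,Y\cdot x\>$, $Y\in\g$. It also contains the components of the differential $d\pi:TM|_F\to\g/\fc$ of the projection $\pi:M\to G/C$.

\begin{Definition}
A \emph{kernel} is a $C$-invariant element $K\in\Omega\otimes\Omega$. We regard it as a function $K(v,w)$ of $v\in T_xM$ and $w\in T_yM$, where $x,y\in F$. It is \emph{positive} if $K=\sum_i\sigma_i\otimes\sigma_i$ for some $\sigma_i\in\Omega$, and its \emph{support} is then $\Span(\sigma_i)$.

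Define $k:C\to\m^*\otimes\m^*$ by $k(c)(Y,Y')=K(Y,cY')$. The \emph{jet} of $K$ is $j(K)=(k(e),dk_e|_\q)$. We write $j_0=(\<\cdot,\cdot\>,0)$, where $\<\cdot,\cdot\>$ is the metric of $M$ at $o$.
\end{Definition}

Since $k(ch)(Y,Y')=k(c)(Y,hY')$ for $h\in H$, the jet is zero if and only if $k$ and $dk$ vanish at $e$. If $K$ is symmetric, then $k(c^{-1})$ is the transpose of $k(c)$, so $j(K)$ belongs to the finite-dimensional space
\[
J=\big(S^2\m^*\oplus(\q^*\otimes\Lambda^2\m^*)\big)^H .
\]

\begin{Definition}
A \emph{model} is a triple $\cM=(L,\ell,p)$ with the following properties. The group $L$ is simply connected and nilpotent of step at most three, $G$ acts on it by automorphisms, and its Lie algebra $\fl$ is an admissible module. The map $\ell:M\to L$ is equivariant, and $p:\fl\to\g$ is an equivariant linear map. For $v\in T_xM$ and $Z\in\fl$, put
\[
u(v)=\ell(x)^{-1}d\ell(v)\in\fl,\qquad \mu(v)(Z)=\<v,\,p(\Ad_{\ell(x)}Z)\cdot x\>.
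\]
The \emph{kernel} of $\cM$ is $K(v,w)=\mu(v)(u(w))$. The \emph{span} of $\cM$ is the subspace of $\Omega$ spanned by the components of $u$ and $\mu$ along $F$.
\end{Definition}

The map $p$ is not required to be a Lie algebra homomorphism. We can multiply $p$ by any real number, and we can form the product $(L\times L',(\ell,\ell'),p+p')$ of two models. Hence \emph{a linear combination of kernels of models is the kernel of a model whose span lies in the sum of their spans}.

Let $S_0\subset\Omega$ be spanned by the components of $d\al$ and $d\pi$.

\begin{lemma}\label{L:crit}
Suppose that the kernel $K$ of a model $\cM$ is positive, that $j(K)=j_0$, and that the support $S$ of $K$ contains $S_0$ and the span of $\cM$. Then the conclusion of Theorem~\ref{T:main} holds.
\end{lemma}

\begin{proof}
Replacing $\cM$ by its product with the model $(V,\al,0)$, we may assume that $\ell$ is injective. Let $\hat M=(L\rtimes G)/C$ and define
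\[
f:M\to\hat M,\qquad f(g\cdot o)=\ell(g\cdot o)\,g\,C.
\]
This map is equivariant and injective, and it is proper because $\pi$ is. The tangent space of $\hat M$ at its base point is the $C$-module $T=\fl\oplus\g/\fc$. For $x\in F$ and $v\in T_xM$, translation by $\ell(x)^{-1}$ carries $df(v)$ to $\hat u(v):=u(v)+d\pi(v)\in T$. Extend $\mu(v)$ to $T$ by zero on $\g/\fc$, so that $K(v,w)=\mu(v)(\hat u(w))$.

Choose a basis $\{\sigma_i\}$ for $S$ with $K=\sum\sigma_i\otimes\sigma_i$. By hypothesis, $\hat u=\sum\sigma_iZ_i$ and $\mu=\sum\sigma_i\lambda_i$ for some $Z_i\in T$ and $\lambda_i\in T^*$. Comparing the two expressions for $K$ gives $\lambda_i(Z_j)=\delta_{ij}$. Thus $T=T_1\oplus T_2$, where $T_1=\Span(Z_i)$ and $T_2=\bigcap\ker\lambda_i$. Both summands are $C$-invariant, since $T_1$ is spanned by the values of $\hat u$ and $T_2$ is annihilated precisely by the span of the values of $\mu$. Declare the $Z_i$ to be orthonormal. Then $\<\hat u(v),\hat u(w)\>=K(v,w)$, so this inner product on $T_1$ is $C$-invariant. Take any $C$-invariant inner product on $T_2$, and make $T_1$ and $T_2$ orthogonal. This defines an invariant metric on $\hat M$ for which
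\begin{equation}\label{E:dual}
\<\hat u(v),\cdot\>=\mu(v).
\end{equation}
As $j(K)=j_0$, the map $f$ is isometric at $o$, hence everywhere. So it is a closed isometric embedding.

We claim that for all $v\in T_xM$, $Z\in\fl$ and $Y\in\g$,
\begin{equation}\label{E:mom}
\<df(v),(Z+Y)\cdot f(x)\>=\<v,(p(Z)+Y)\cdot x\>.
\end{equation}
For $Z=0$, this holds because $f$ is equivariant and isometric. For $Y=0$, it suffices by equivariance to take $x=o$. Translation by $\ell(o)^{-1}$ carries $Z\cdot f(o)$ to $\Ad_{\ell(o)}^{-1}Z$. So by \eqref{E:dual}, the left-hand side is $\mu(v)(\Ad_{\ell(o)}^{-1}Z)=\<v,p(Z)\cdot o\>$, as claimed.

Let $\gamma$ be a geodesic of $M$ and take $v=\dot\gamma$. The right-hand side of \eqref{E:mom} is constant along $\gamma$, since $p(Z)+Y$ is a Killing field. Differentiating the left-hand side shows that the acceleration of $f\circ\gamma$ is orthogonal to the Killing field $Z+Y$. These fields span every tangent space of $\hat M$, so $f\circ\gamma$ is a geodesic. Finally, the last assertion of Theorem~\ref{T:main} holds because $\fl$ is admissible.
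\end{proof}

The next lemma is an equivariant version of the oscillation argument behind the universal connections of Narasimhan and Ramanan \cite{NR}.

\begin{lemma}\label{L:pos}
There are positive kernels $K_1,\dots,K_r$ such that $j_0$ lies in the interior of the convex cone in $J$ generated by $j(K_1),\dots,j(K_r)$.
\end{lemma}

\begin{proof}
It suffices to show that $j_0$ is interior to the convex cone of jets of all positive kernels. So let $B$ be a nonzero linear functional on $J$ that is nonnegative on this cone; we must show that $B(j_0)>0$. Represent $B$ by $H$-invariant tensors $B_0\in S^2\m$ and $\sum Y_i\otimes B_i\in\q\otimes\Lambda^2\m$, where $\{Y_i\}$ is a basis for $\q$.

For a form $\sigma$ along $F$, define $\hat\sigma:C\to\m^*$ by $\hat\sigma(c)(Y)=\sigma(cY)$. If $\sigma\in\Omega$, then the average of $\sigma\otimes\sigma$ over $C$ is a positive kernel, with $k(c')=\int_C\hat\sigma(c)\otimes\hat\sigma(cc')\,dc$. Regarding the $Y_i$ as left-invariant fields on $C$, we obtain
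\begin{equation}\label{E:ineq}
\int_C\Big(B_0(\hat\sigma,\hat\sigma)+\sum B_i(\hat\sigma,Y_i\hat\sigma)\Big)\,dc\ge0 .
\end{equation}
By Weierstrass approximation, $\Omega$ is $C^1$-dense in the smooth forms along $F$, so \eqref{E:ineq} holds for all of them.

Take $\sigma=\cos(\lambda\psi)\sigma_1+\sin(\lambda\psi)\sigma_2$, where $\psi$ is a smooth function on $F$, and let $\lambda\to\pm\infty$. The integral in \eqref{E:ineq} equals $\lambda\int\sum(Y_i\psi)B_i(\hat\sigma_1,\hat\sigma_2)\,dc+O(1)$, so the coefficient of $\lambda$ is zero. Its integrand is a function on $F$, and we may multiply $\sigma_1$ by an arbitrary function on $F$. Hence the integrand vanishes identically. The values of $d\psi,\sigma_1,\sigma_2$ at $o$ are arbitrary, so all the $B_i$ vanish. Taking $\sigma$ with small support in \eqref{E:ineq} now shows that $B_0$ is positive semidefinite. As $B_0\ne0$, its pairing $B(j_0)$ with the metric is positive.
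\end{proof}

\section{Three-step models}\label{S:three}

We construct models from functions of three points. In this section, $\Phi:M^3\to\g$ denotes a $G$-equivariant map whose components lie in $\cP\otimes\cP\otimes\cP$, and $d_i\Phi$ denotes its differential in the $i$-th variable. Let $\cA_i\subset\cP$ be spanned by the functions of the $i$-th variable obtained from the components of $\Phi$ by fixing the other two. For $x\in M$, define a $\g$-valued one-form in the variable $y$ by
\begin{equation}\label{E:Theta}
\begin{split}
\Theta_\Phi(x,y)={}&d_1\Phi(y,x,x)+d_2\Phi(y,y,x)+d_3\Phi(y,y,y)\\
&-d_2\Phi(x,y,x)-d_3\Phi(x,y,y).
\end{split}
\end{equation}

\begin{lemma}\label{L:Phi}
There is a model with kernel
\[
K_\Phi(v,w)=\<v,\,\Theta_\Phi(x,y)(w)\cdot x\>,\qquad v\in T_xM,\ w\in T_yM.
\]
Its span is spanned by the following forms in the variable $x$, where $z,z'$ are arbitrary fixed points of $M$:
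\begin{enumerate}[\rm (i)]
\item the elements of $d\cA_1$, $d\cA_2$ and $d\cA_3$;
\item the components of $d_2\Phi(x,x,z)$, $d_3\Phi(z,x,x)$ and $d_3\Phi(x,x,x)$;
\item the Killing forms, and the forms $v\mapsto\<v,W(x)\cdot x\>$, where $W(x)$ is one of $\Phi(x,z,z')$, $\Phi(z,z',x)$, $\Phi(x,z,x)$, $\Phi(z,x,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $\cA_i$ are finite-dimensional and $G$-invariant. Let $U_i=\cA_i^*$ and let $a_i:M\to U_i$ be the evaluation map; its values span $U_i$. There is an equivariant trilinear map $\phi:U_1\times U_2\times U_3\to\g$ with $\Phi=\phi(a_1,a_2,a_3)$. Let $U_{12}\subset\Hom(U_3,\g)$ be spanned by the maps $\phi(u_1,u_2,\cdot)$, and let $U_{23}\subset\Hom(U_1,\g)$ be spanned by the maps $\phi(\cdot,u_2,u_3)$. Put
\[
\fl=U_1\oplus U_2\oplus U_3\oplus U_{12}\oplus U_{23}\oplus\g .
\]
We make $\fl$ an associative algebra using the evident products
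\[
U_1\times U_2\to U_{12},\quad U_2\times U_3\to U_{23},\quad U_{12}\times U_3\to\g,\quad U_1\times U_{23}\to\g,
\]
all other products of summands being zero. In particular, the bracket of $\g$ plays no role here. Any product of four elements vanishes, so $L=1+\fl$ is a simply connected nilpotent group of step at most three. Let $p$ be the projection onto $\g$ and let $\ell=1+a_1+a_2+a_3$. Then
\begin{align*}
\ell^{-1}&=1-a_1-a_2-a_3+a_1a_2+a_2a_3-a_1a_2a_3,\\
u&=da_1+da_2+da_3-a_1\,da_2-a_2\,da_3+a_1a_2\,da_3 .
\end{align*}
The components of $u$ are the forms in (i) and (ii). For $Z$ in the summands $U_1,U_2,U_3,U_{12},U_{23},\g$, the value of $p(\ell Z\ell^{-1})$ is, respectively,
\[
Za_2a_3,\qquad -a_1Za_3,\qquad 0,\qquad -Za_3,\qquad a_1Z,\qquad Z .
\]
So the components of $\mu$ span the same space as the forms in (iii). Evaluating these expressions at $x$, with $Z=u(w)$, gives $p(\Ad_{\ell(x)}u(w))=\Theta_\Phi(x,y)(w)$.
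\end{proof}

\begin{lemma}\label{L:base}
There is a model whose kernel $K_0$ has jet $j_0$.
\end{lemma}

\begin{proof}
Take $\Phi(x_1,x_2,x_3)=\eta(x_2)\al(x_1)$. By \eqref{E:Theta},
\[
\Theta_\Phi(x,y)(w)=\eta(x)\,d\al(w)+d\eta(w)\big(\al(y)-\al(x)\big).
\]
Write $\eta_o=\eta(o)$ and $\al_o=\al(o)$. For $x=o$ and $w=cY$, where $c\in C$ and $Y\in\m$, this becomes
\[
\eta_o(cY\al_o)+\Ad_c\big(\ad(Y)\,\eta_o-\eta_oY\big)(\al_o-c^{-1}\al_o).
\]
For every $Y'\in\g$, the vector $\eta_o(Y'\al_o)$ is the $\m$-component $Y'_\m$ of $Y'$. So the above expression equals $Y$ at $c=e$, and its derivative at $e$ in the direction $Y'\in\q$ is
\[
\eta_o(Y'Y\al_o)+[Y,Y']-\eta_o(YY'\al_o)=[Y',Y]_\m-[Y',Y].
\]
This lies in $\h$, so its Killing field vanishes at $o$. Hence $j(K_\Phi)=j_0$.
\end{proof}

\begin{lemma}\label{L:flat}
Every kernel with zero jet is the kernel of a model.
\end{lemma}

\begin{proof}
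Let $j(K)=0$. Define $D:F\to\Hom(V,\m)$ by
\[
\<Y,D(y)\xi\>=K\big(Y,(\eta(y)\xi)\cdot y\big),\qquad Y\in\m,\ \xi\in V .
\]
The entries of $D$ are polynomials in $\al(y)$, and they vanish at $o$ together with their first derivatives along $F$. The Zariski closure of the orbit $\al(F)$ has dimension $\dim F$. Its singular locus is a proper $C$-invariant subvariety, so it misses $\al(F)$. Therefore the entries of $D$ lie in the square of the ideal of $\al(o)$ in the ring of polynomial functions on $\al(F)$. That is,
\[
D(y)\xi=R(y)\big(\al(y)-\al(o),\,\al(y)-\al(o),\,\xi\big),\qquad y\in F,
\]
for some $R:M\to\Hom(V^{\otimes3},\m)$ with entries in $\cP$. As $D$ is $H$-equivariant, we may average and assume that $R$ is too. Then $R(g\cdot o,y):=g\cdot R(g^{-1}y)$ defines a $G$-equivariant map $M^2\to\Hom(V^{\otimes3},\g)$ with entries in $\cP\otimes\cP$. Put $\delta=\al(y)-\al(x)$. By \eqref{E:eta} and the $C$-invariance of $K$,
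\[
K(v,w)=\<v,\Theta(x,y)(w)\cdot x\>,\quad\text{where}\quad\Theta(x,y)(w)=R(x,y)(\delta,\delta,d\al(w)).
\]
So it suffices to find $\Phi$ with $\Theta_\Phi=\Theta$.

Let $\Psi(x,y)=R(x,y)(\delta,\delta,\delta)$ and $\Psi^t(x,y)=\Psi(y,x)=-R(y,x)(\delta,\delta,\delta)$. Writing $R_{ij}=R(x_i,x_j)$ and $\delta_{ij}=\al(x_j)-\al(x_i)$, define
\begin{align*}
\Phi_1&=-R_{12}(\delta_{12},\delta_{12},\delta_{23}),\\
\Phi_2&=-\tfrac12\Psi(x_1,x_2),\\
\Phi_3&=-\tfrac12(R_{32}-R_{23})(\delta_{12},\delta_{12},\delta_{32}).
\end{align*}
All three maps vanish with their first derivatives where $x_1=x_2$. Where $x_2=x_3$, the map $\Phi_1$ vanishes, and $\Phi_3$ vanishes with its first derivatives. Moreover, $\Phi_1(x,y,x)=\Psi(x,y)$ and $\Phi_3(x,y,x)=-\frac12(\Psi+\Psi^t)(x,y)$. Denoting the differential in $y$ by $d_y$, we obtain from \eqref{E:Theta}
\[
\Theta_{\Phi_1}=\Theta-d_y\Psi,\qquad
\Theta_{\Phi_2}=\tfrac12d_y(\Psi-\Psi^t),\qquad
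\Theta_{\Phi_3}=\tfrac12d_y(\Psi+\Psi^t).
\]
Hence $\Phi=\Phi_1+\Phi_2+\Phi_3$ has the required property.
\end{proof}

By the last three lemmas and Lemma~\ref{L:pos}, there are models with positive kernels of jet $j_0$. But Lemma~\ref{L:flat} gives no control of the span, which may be larger than the support. We correct this by adding a kernel with very large support. Raising a reproducing kernel to a high power to gain positivity is a familiar device; compare \cite{Qu}. Here we use two different powers, so that each part of the kernel absorbs the excess span produced by the other.

For $N\ge1$, let
\begin{equation}\label{E:KN}
K^+_N(v,w)=s(x,y)^{3N}\<d\al(v),d\al(w)\>+d_xd_y\big(s^{4N}\big)(v,w).
\end{equation}
This is the sum of the squares $\sigma\otimes\sigma$, where $\sigma$ runs through the components of $\al^{\otimes3N}\otimes d\al$ and of $d(\al^{\otimes4N})$ in orthonormal bases. So $K_N^+$ is a positive kernel, with support
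\[
S_N=\Omega_{3N}+d\cP_{4N}.
\]
Let $\cF_0$ be the space spanned by the kernels $s^i\<d\al,d\al\>$ for $0\le i\le2$, and $d_xd_y(s^i)$ for $1\le i\le4$. It does not depend on $N$.

\begin{lemma}\label{L:high}
For all sufficiently large $N$, there is a model whose span lies in $S_N$ and whose kernel $K'_N$ satisfies $j(K'_N)=0$ and $K_N^+-K_N'\in\cF_0$.
\end{lemma}

\begin{proof}
Choose $\kappa\ge1$ such that the entries of $\beta$ lie in $\cP_\kappa$ and the Killing forms lie in $\Omega_\kappa$. Let $N\ge\kappa+2$, and write $t_{ij}=t(x_i,x_j)$. We treat the two terms of \eqref{E:KN} in turn.

\emph{First term.} Write $\tau^{3N}=(\tau-1)^3P(\tau)+P_0(\tau)$, where $P$ and $P_0$ are polynomials and $\deg P_0\le2$. Put
\[
\Phi=-P(t_{12})(t_{12}-1)^2(t_{13}-1)\,\beta(x_1)\big(\al(x_3)-\al(x_2)\big).
\]
By \eqref{E:ts}, $\Phi$ vanishes where $x_1=x_3$ and where $x_2=x_3$, and it vanishes with its first derivatives where $x_1=x_2$. So only the last term of \eqref{E:Theta} survives, and by \eqref{E:ts} and \eqref{E:beta},
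\[
K_\Phi(v,w)=(s-1)^3P(s)\<d\al(v),d\al(w)\>.
\]
We check the forms listed in Lemma~\ref{L:Phi}.
\begin{enumerate}[\rm (i)]
\item All the $\cA_i$ lie in $\cP_{3N+\kappa}\subset\cP_{4N}$.
\item The first and third forms vanish. The second is
\[
-P(t(z,x))(t(z,x)-1)^3\beta(z)\,d\al ,
\]
whose components lie in $\Omega_{3N}$.
\item By \eqref{E:beta}, the form given by $\Phi(x,z,z')$ is $\<d\al,\al(z')-\al(z)\>$ multiplied by an element of $\cP_{3N}$. The Killing forms, and the form given by $\Phi(z,z',x)$, lie in $\Omega_{\kappa+2}$. The remaining two forms vanish.
\end{enumerate}
So the span lies in $S_N$.

\emph{Second term.} Write $\tau^{4N}=Q(\tau)+Q_0(\tau)$, where $(\tau-1)^5$ divides $Q$ and $\deg Q_0\le4$. The real polynomial $Q'/(\tau-1)^4$ has degree $4N-5$, so it has a real factor of the even degree $2N-2$. Hence $Q'=Q_1Q_2$, where $Q_1$ and $Q_2$ are divisible by $(\tau-1)^2$ and have degrees $2N$ and $2N-1$. Put
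\[
\Phi=-Q_1(t_{12})\,Q_2(t_{23})\,\beta(x_1)\al(x_2).
\]
This vanishes with its first derivatives where $x_1=x_2$ and where $x_2=x_3$. So only the fourth term of \eqref{E:Theta} survives. For $x\in F$, $v\in T_xM$ and \emph{every} $z\in M$, equations \eqref{E:ts} and \eqref{E:beta} give
\begin{equation}\label{E:exact}
\<v,\Phi(x,z,x)\cdot x\>=-Q'(s(x,z))\<d\al(v),\al(z)\>=-d_x\big(Q(s(x,z))\big)(v).
\end{equation}
Differentiating in $z$ shows that $K_\Phi=d_xd_y(Q(s))$. Again we check the span.
\begin{enumerate}[\rm (i)]
\item We have $\cA_1\subset\cP_{2N+\kappa}$, $\cA_2\subset\cP_{4N}$ and $\cA_3\subset\cP_{2N}$.
\item All three forms vanish.
\item The Killing forms, and the forms given by $\Phi(x,z,z')$ and $\Phi(z,z',x)$, lie in $\Omega_{2N+\kappa}\subset\Omega_{3N}$. The form given by $\Phi(x,z,x)$ lies in $d\cP_{4N}$, by \eqref{E:exact}. The last form vanishes.
\end{enumerate}
So this span also lies in $S_N$.

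Take the product of the two models. Its kernel $K_N'$ is divisible by $(s-1)^3$, and $s=1$ on the diagonal of $F\times F$, so $j(K_N')=0$. Finally,
\[
K_N^+-K_N'=P_0(s)\<d\al,d\al\>+d_xd_y(Q_0(s))\in\cF_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $K_1,\dots,K_r$ be as in Lemma~\ref{L:pos}, and let $\cM_0$ be the model of Lemma~\ref{L:base}, with kernel $K_0$. Let $\cF$ be the finite-dimensional space spanned by $\cF_0$ and $K_0,K_1,\dots,K_r$, and let $\cF'$ be its subspace of kernels with zero jet. By Lemma~\ref{L:flat}, there are models $\cM_1,\dots,\cM_l$ whose kernels form a basis for $\cF'$.

None of these choices depends on $N$. Choose $N$ so large that Lemma~\ref{L:high} applies, and that $S_N$ contains $S_0$, the supports of $K_1,\dots,K_r$ and the spans of $\cM_0,\dots,\cM_l$. By Lemma~\ref{L:pos}, for small $\varepsilon>0$ there are $c_i\ge0$ such that
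\[
K:=\sum_{i=1}^rc_iK_i+\varepsilon K_N^+
\]
has jet $j_0$. This kernel is positive, and its support is exactly $S_N$. The kernel
\[
K-K_0-\varepsilon K_N'=\sum_{i=1}^rc_iK_i-K_0+\varepsilon(K_N^+-K_N')
\]
has zero jet and lies in $\cF$, so it lies in $\cF'$. Hence $K$ is a linear combination of $K_N'$ and the kernels of $\cM_0,\dots,\cM_l$. It is therefore the kernel of a model whose span lies in $S_N$, and Lemma~\ref{L:crit} applies.
\end{proof}

\section{Solvable groups}\label{S:solv}

\begin{proof}[Proof of Theorem~\ref{T:solv}]
(a) Let $C$ be a maximal compact subgroup of $G$ containing $H$. By Theorem~\ref{T:main}, $M$ is a totally geodesic orbit in $(L\rtimes G)/C$. Let $G_0\subset G$ be a solvable subgroup as in Theorem~\ref{T:linear}(a). The simply connected solvable group $L\rtimes G_0$ acts simply transitively and isometrically on $(L\rtimes G)/C$, which is therefore a solvmanifold.

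(b) Let $I$ be the identity component of the isometry group of the solvmanifold, and let $I_0$ be an isotropy subgroup. As $I/I_0$ is contractible, $I_0$ is a maximal compact subgroup of $I$. The adjoint representation of $I$ is injective on $I_0$, because an isometry is determined by its value and differential at a point. So it is injective on every compact subgroup of $I$. Since $G$ acts effectively, it injects into $I$, and we obtain a representation $\rho$ of $G$ that is injective on compact subgroups.

The centre of a Levi subgroup is finite, so $\rho\oplus\Ad$ is faithful on that subgroup. In the notation of Theorem~\ref{T:linear}(b), an element of $\mathfrak t\cap[\g,\fr]$ acts under $\rho$ both semisimply and nilpotently, hence trivially. As $\rho$ is injective on tori, this element is zero. Thus $G$ is linear.
\end{proof}

\begin{remark}
If $G$ is the identity component of a real algebraic subgroup of $\GL_n(\R)$, then $G_0$ can be chosen to be triangular. By the last assertion of Theorem~\ref{T:main}, the group $L\rtimes G_0$ is then completely solvable.
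\end{remark}

\section{Nilpotent groups}\label{S:nil}

If $M$ is a totally geodesic submanifold of a Riemannian manifold and $Z$ is an ambient Killing field, we write $Z^\top$ for its tangential part along $M$. This is a Killing field of $M$, and $\nabla Z^\top$ is the tangential part of $\nabla Z$.

\begin{proof}[Proof of Theorem~\ref{T:nil}]
(b)$\Rightarrow$(a). First suppose that $G=N\rtimes K$. This is the identity component of a real algebraic group with unipotent radical $N$, so it has a faithful representation in which $N$ is unipotent. After conjugation, $H\subset K$. Apply Theorem~\ref{T:main} with $C=K$. Since $N$ acts unipotently on $\fl$, the group $L\rtimes N$ is nilpotent. It acts simply transitively on $(L\rtimes G)/K$, which is therefore a nilmanifold.

In general, $G=N\rtimes K'$, where $K'$ covers $K$ with a kernel $\Gamma$ that is central in $G$. By \cite[Lemma~7.5]{Mi}, $K'$ is the product of a compact group and a vector group $\R^b$. Let $\chi:G\to\R^b$ be the projection. Then $\chi(\Gamma)$ is a lattice, and we can choose a subgroup $\Gamma_0\subset\Gamma$ that maps isomorphically onto it. The homomorphism $g\mapsto(g\Gamma_0,\chi(g))$ embeds $G$ as a closed subgroup of
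\[
G^+=(G/\Gamma_0)\times\R^b=(N\times\R^b)\rtimes(K'/\Gamma_0),
\]
where $K'/\Gamma_0$ is compact. The Lie algebra of $G^+$ is the direct sum of the image of $\g$ and the central ideal $\R^b$. So $G^+/H$ has an invariant metric that is locally the product of $M$ and a Euclidean space, and $M$ is a totally geodesic orbit in it. Now apply the first case to $G^+/H$.

(a)$\Rightarrow$(b). By Theorem~\ref{T:Wi}, $G$ injects into the real algebraic group of isometries of the nilmanifold $\hat N$. In particular, $G$ is linear. Let $\bar G$ be the identity component of its Zariski closure, with Lie algebra $\bar\g$. Then $\bar G$ normalises $\g$, and it is the semidirect product of the unipotent group $\bar G\cap\hat N$ and a compact group.

Since $\g$ is the full algebra of Killing fields of $M$, the map $Z\mapsto Z^\top$ takes $\bar\g$ to $\g$. It is $G$-equivariant and is the identity on $\g$. Hence
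\begin{equation}\label{E:inner}
[Y,Z]=[Y,Z]^\top=[Y,Z^\top]\qquad\text{for all } Y\in\g,\ Z\in\bar\g .
\end{equation}
So $G$ and $\bar G$ have the same image in $\GL(\g)$. Consequently $\Ad(G)=U\rtimes C'$, where $U$ is unipotent and $C'$ is compact.

Choose a maximal compact subgroup $C$ of $G$ with $\Ad(C)\subset C'$. Let $\n_1$ and $\fk_1$ be the preimages under $\ad$ of the Lie algebras of $U$ and $C'$. Then $\n_1$ is a nilpotent ideal, $\fk_1$ is a subalgebra containing $\fc$, their sum is $\g$, and their intersection is the centre $\z$ of $\g$. The algebra $\fk_1$ has an invariant inner product, so $[\fk_1,\fk_1]$ generates a compact subgroup. This subgroup is normalised by $C$, and so $[\fk_1,\fk_1]\subset\fc$ by maximality. Let $\fd=[\g,\n_1]$. Its elements act nilpotently in a faithful representation of $G$, so $\fc\cap\fd=0$.

Choose a vector space complement $\fk$ to $\fd\cap\z$ in $\fk_1$ that contains $\fc$. Then choose a complement $\n$ to $\fk\cap\z$ in $\n_1$ that contains $\fd$. It follows that $\fk$ is a subalgebra, $\n$ is a nilpotent ideal and $\g=\n\rtimes\fk$. Thus the universal cover of $G$ is $N\rtimes\tilde K$. As $G$ retracts onto $C$ and $\fc\subset\fk$, the kernel of the covering map lies in $\tilde K$. Hence $G=N\rtimes K'$, where $\Ad(K')=C'$ is compact.

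The centre of $G$ therefore meets $K'$ in a closed cocompact subgroup of $K'$. Being a compactly generated abelian Lie group, this subgroup contains a discrete cocompact subgroup $\Gamma$. So $G$ covers $N\rtimes(K'/\Gamma)$, and $K'/\Gamma$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:growth}]
Let $M$ be a complete connected totally geodesic submanifold of a nilmanifold $\hat N$. We may assume that it passes through the identity $o$ of $\hat N$. For right-invariant fields $Z$ on $\hat N$, the fields $Z^\top$ span every tangent space of $M$. So $M=G/H$, where $G$ is the identity component of the isometry group of $M$.

Give $\g$ the norm $\|Y\|=\|Y(o)\|+\|\nabla Y(o)\|$, so that $\|\Ad_g^{-1}Y\|$ is the norm of the $1$-jet of $Y$ at $g\cdot o$. Let $\fa$ be the set of $Y\in\g$ for which this is bounded by a polynomial in the distance $d(o,g\cdot o)$. Clearly $\fa$ is an ideal. The $1$-jet of $Z^\top$ at $x\in M$ is bounded by that of $Z$, and hence by a constant multiple of $\|\Ad_x^{-1}Z\|$. As $\hat N$ is nilpotent, this grows at most polynomially with the distance from $o$. So $Z^\top\in\fa$, and $\g=\fa+\h$.

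Let $Y\in\g$. The distance from $o$ to $\exp(\tau Y)\cdot o$ grows at most linearly in $|\tau|$, so $e^{\tau\ad(Y)}$ grows at most polynomially on $\fa$. Hence the eigenvalues of $\ad(Y)$ on $\fa$ are purely imaginary. The same is true on $\g/\fa$, which is a quotient of the compact Lie algebra $\h$. By Theorem~\ref{T:GJ}, $M$ has polynomial volume growth.

Conversely, let $G$ be the identity component of a real linear algebraic group, and suppose that $G/H$ has polynomial volume growth. Write $G=U\rtimes G_1$, where $U$ is unipotent and $G_1$ is reductive. Let $A$ be the identity component of a maximal split torus of $G_1$. It acts on $\g$ diagonally with positive eigenvalues, so by Theorem~\ref{T:GJ} it is central. Hence $G_1=A\times K$ with $K$ compact, and $G=(U\times A)\rtimes K$. The result now follows from Theorem~\ref{T:nil}.
\end{proof}

\begin{remark}\label{R:mautner}
Polynomial growth does not suffice for an equivariant embedding in a nilmanifold. Let $G=\C^2\rtimes\R$ be the Mautner group, in which $\tau\in\R$ acts by $\operatorname{diag}(e^{i\tau},e^{i\sqrt2\tau})$. It has polynomial growth. Choose a left-invariant metric whose restriction to neither coordinate line of $\C^2$ is invariant under rotations, and suppose that $G$ is a totally geodesic orbit in a nilmanifold.

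The Zariski closure of $\Ad(G)$ contains the whole diagonal torus. So some $Z\in\bar\g$ acts on $\C^2\subset\g$ by $\operatorname{diag}(i,0)$. As in \eqref{E:inner}, the Killing field $Z^\top$ normalises $\g$ and acts on it in the same way. Choose $Y\in\g$ such that $Z^\top-Y$ vanishes at $o$. This field then acts skew-symmetrically on $\g=T_oG$. On $\C^2$ it acts by $\operatorname{diag}(i(1-\tau),-i\sqrt2\tau)$ for some $\tau\in\R$. At least one of the two entries is nonzero, which contradicts the choice of metric.
\end{remark}

\begin{remark}\label{R:open}
We do not know whether the manifold of Remark~\ref{R:mautner} has a totally geodesic embedding in a nilmanifold that is not equivariant. Likewise, we do not know whether every homogeneous space of a nonlinear group has a totally geodesic embedding in a solvmanifold, although Theorem~\ref{T:solv}(b) shows that there is often no equivariant one.
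\end{remark}

\end{document}
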